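\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
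\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Kuznetsov's conjecture via hyperplane sections]{Kuznetsov's Fano threefold conjecture via a pencil of hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Zhang and Bayer--Perry that no quartic double solid has the same Kuznetsov component as a Gushel--Mukai threefold. We evaluate natural transformations from the shifted Serre functor to the identity on a single object, the projection of a ramification point of the double solid. Rational curves through the point show that the values span at most a line. On a Gushel--Mukai threefold, this would force an odd Chern number to be even. The argument takes place in triangulated categories and treats ordinary and special Gushel--Mukai threefolds together.
\end{abstract}

\maketitle

\section{Introduction}
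\label{section-intro}

This paper compares two families of smooth complex Fano threefolds of Picard number $1$:
\begin{itemize}
\item A \emph{quartic double solid} is a double cover $\pi \colon Y \to \bP^3$ whose branch divisor is a smooth quartic. We write $\iota$ for the covering involution and $\cO_Y(1) = \pi^*\cO_{\bP^3}(1)$.
\item A \emph{Gushel--Mukai (GM) threefold} is a Fano threefold $X$ with $\Pic(X) = \bZ H$, where $H = -K_X$ and $H^3 = 10$. It is a quadric section of $\Gr(2,5) \cap \bP^7$ (the \emph{ordinary} case) or of the cone over $\Gr(2,5) \cap \bP^6$ (the \emph{special} case). In both cases $H$ embeds $X$ in $\bP^7$, and $X$ maps to $\Gr(2,5)$. The pullback $\cE$ of the tautological rank $2$ subbundle has $c_1(\cE) = -H$ and $H \cdot c_2(\cE) = 4$.
\end{itemize}

\subsection{Kuznetsov's conjecture}
The \emph{Kuznetsov components} of these threefolds are defined in \cite{K09} by the semiorthogonal decompositions
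\begin{equation*}
\Db(Y) = \langle \Ku(Y), \cO_Y, \cO_Y(1) \rangle
\qquad \text{and} \qquad
\Db(X) = \langle \Ku(X), \cE, \cO_X \rangle .
\end{equation*}
In the same paper Kuznetsov predicted that the components of Fano threefolds of index $2$ and degree $d$ agree with those of index $1$ and degree $4d+2$, along a correspondence dominating both moduli spaces. He established this for $d \geq 3$. The case $d = 2$ is that of $Y$ and $X$. Here Bernardara and Tabuada \cite{BT} ruled out dominance, and Zhang \cite{Zhang} and Bayer--Perry \cite[Theorem~1.4]{BP} then showed independently that there is no equivalence at all.

\subsection{Main results}
Our purpose is to give a simple proof of this last result.

\begin{theorem}[Zhang, Bayer--Perry]
\label{main-theorem}
For every quartic double solid $Y$ and every GM threefold $X$, there is no $\bC$-linear exact equivalence between $\Ku(Y)$ and $\Ku(X)$.
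\end{theorem}

In particular, the enhancements of these categories are not equivalent either.

We separate the two categories by the following invariant. For an object $G$ of a $\bC$-linear triangulated category with Serre functor $\rS$, consider the vector space
\begin{equation*}
\rN(G) = \{\, \nu_G \mid \nu \colon \rS[-3] \to \id \text{ is a natural transformation} \,\} \subset \Hom(\rS G[-3], G).
\end{equation*}
No compatibility of $\nu$ with shifts is required. We estimate its dimension for objects such that
\begin{equation}
\label{star}
\rS G \cong G[2]
\qquad \text{and} \qquad
\Ext^\bullet(G,G) \cong \bC \oplus \bC^4[-1] \oplus \bC[-2].
\end{equation}

\begin{theorem}
\label{theorem-Y}
If $Y$ is a quartic double solid, then some object $P \in \Ku(Y)$ satisfies \eqref{star} and has $\dim \rN(P) \leq 1$.
\end{theorem}

\begin{theorem}
\label{theorem-X}
If $X$ is a GM threefold, then every object $G \in \Ku(X)$ satisfying \eqref{star} has $\dim \rN(G) \geq 2$.
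\end{theorem}

\begin{proof}[Theorems~\ref{theorem-Y} and~\ref{theorem-X} $\implies$ Theorem~\ref{main-theorem}]
An exact equivalence $\Phi \colon \Ku(Y) \to \Ku(X)$ commutes with shifts and Serre functors up to natural isomorphism. So $G = \Phi(P)$ would satisfy \eqref{star} and $\dim \rN(G) = \dim \rN(P) \leq 1$.
\end{proof}

\subsubsection*{Outline of the proof of Theorem~\ref{theorem-Y}}
We take for $P$ the projection to $\Ku(Y)$ of the skyscraper sheaf at a ramification point $y$. Serre duality turns each element of $\rN(P)$ into a linear form on the $4$-dimensional space $\Ext^1(P,P)$, which contains $T_yY$. Because $\rH^1(\bP^1, \cO) = 0$, this form kills the tangent vectors of rational curves through $y$, and these span $T_yY$.

\subsubsection*{Outline of the proof of Theorem~\ref{theorem-X}}
Every anticanonical section of $X$ gives an element of $\rN(G)$. If $\dim \rN(G) \leq 1$, a codimension one space of sections gives zero, and we choose a pencil in it. We show that away from the generic member of the pencil, the K-theory class of $G$ is a combination of $\cE$ and $\cO_X$. Every curve on that member has degree divisible by $10$, and $c_2(\cE)$ has degree $4$, so $c_2(G)$ has even degree. By Riemann--Roch, its degree is odd.

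\subsection{Related work}
We know of three earlier proofs of Theorem~\ref{main-theorem}. Zhang \cite{Zhang} compares moduli spaces of Bridgeland stable objects. Bayer and Perry \cite{BP} pass to K3 categories by enhanced group actions, and use their Hodge structures to contradict a theorem on the image of the period map of GM fourfolds \cite{OG, DK}. The shortest proof is that of Lin and Zhang \cite{LZ}, who show that the map $\mathrm{HH}^2 \to \Hom(\mathrm{HH}_{-1}, \mathrm{HH}_1)$ has a kernel for $\Ku(Y)$ but not for $\Ku(X)$. For $Y$ they use graded matrix factorizations and the computations of \cite{BFK}; see \cite{Lin} for a variant of this step. For ordinary $X$ they use the infinitesimal categorical Torelli theorem of \cite{JLLZ}, and for special $X$ also the duality theorem of \cite{KP}. All three proofs need a separate step for special $X$, and the last two rely on \cite{LPZ} to cover equivalences not assumed to be of Fourier--Mukai type. For general $X$ there is also an argument with autoequivalence groups \cite{JLZ}.

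The proof below uses none of these tools. Besides the facts recalled above and textbook algebraic geometry, its only input is Kuznetsov's formula \eqref{serre-Y} for the Serre functor of $\Ku(Y)$.

Some of its ideas have precedents. Huybrechts and Rennemo \cite{HR} let sections of a line bundle act on a Kuznetsov component by natural transformations, and Lin and Zhang \cite{LZ} brought transformations between powers of the Serre functor to the present problem. Up to an autoequivalence, $P$ belongs to the family of objects parameterized by $Y$ in Altavilla--Petkovi\'c--Rota \cite{APR}, and its $4$-dimensional $\Ext^1$ is used in \cite{Zhang}. Theorem~\ref{theorem-Y} can be seen as an infinitesimal form of the fact, noted in \cite{APR}, that the Abel--Jacobi map contracts this family. Finally, isolating an object by taking repeated cones and then truncating, as in \S\ref{subsection-hyperplane}, is a standard device.

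\subsection{Organization of the paper}
Theorem~\ref{theorem-Y} is proved in \S\ref{section-Y} and Theorem~\ref{theorem-X} in \S\ref{section-X}. The two sections are independent.

\subsection{Conventions}
We write $\Db(-)$ for the bounded derived category of coherent sheaves, viewed as a triangulated category. Pullbacks, pushforwards, and restrictions are derived. The rank of a complex is the alternating sum of the ranks of its cohomology sheaves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quartic double solids}
\label{section-Y}

We construct the object $P$ in \S\ref{subsection-point} and bound $\rN(P)$ in \S\ref{subsection-proof-Y}. Throughout, $p \colon \Db(Y) \to \Ku(Y)$ is the left adjoint of the inclusion, and $\rS$ is the Serre functor of $\Ku(Y)$. By \cite[Corollary~4.6]{K19} (see also \cite[\S3]{APR}) there is an isomorphism of functors
\begin{equation}
\label{serre-Y}
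\rS \cong \iota^*[2].
\end{equation}

\subsection{Ramification points}
\label{subsection-point}

\begin{lemma}
\label{lemma-P}
Let $y \in Y$ be a ramification point of $\pi$. Then $P = p(\cO_y)$ satisfies \eqref{star}, and $p$ induces an injection $T_yY = \Ext^1(\cO_y, \cO_y) \hookrightarrow \Ext^1(P,P)$.
\end{lemma}

\begin{proof}
Three independent linear forms vanishing at $\pi(y)$ define a complex $A = [\cO_Y^{\oplus 3} \to \cO_Y(1)]$ in degrees $-1$ and $0$. Evaluation at $y$ gives a map $A \to \cO_y$, which induces isomorphisms on $\Ext^\bullet(\cO_Y,-)$ and $\Ext^\bullet(\cO_Y(1),-)$. So there is an exact triangle $A \to \cO_y \to P$, and $\rk P = 2$. For a vector bundle $V$ on $Y$, the space $\Ext^\bullet(\cO_y, V)$ lies in degree $3$. Hence $\Ext^j(\cO_y, A) = 0$ for $j \leq 1$, and the map
\begin{equation*}
\Ext^j(\cO_y, \cO_y) \to \Ext^j(\cO_y, P) = \Ext^j(P,P)
\end{equation*}
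is bijective for $j \leq 0$ and injective for $j = 1$.

Since $\iota$ fixes $y$ and preserves $\Ku(Y)$, formula \eqref{serre-Y} gives $\rS P \cong P[2]$. By Serre duality, $\Ext^2(P,P) = \bC$ and the higher $\Ext$ groups vanish. Finally $\chi(P,P) = \chi(\cO_y, P) = -\rk P = -2$, so $\dim \Ext^1(P,P) = 4$.
\end{proof}

\begin{lemma}
\label{lemma-curves}
There is a ramification point $y \in Y$ such that $T_yY$ is spanned by the images of the differentials $df_0$ of the morphisms $f \colon \bP^1 \to Y$ with $f(0) = y$.
\end{lemma}

\begin{proof}
The branch quartic is not a plane, so its second fundamental form is nonzero at some point. Let $y$ lie over this point. In suitable affine coordinates $x = (x_1,x_2,x_3)$ centered at $\pi(y)$, the equation of $Y$ is
\begin{equation*}
z^2 = x_3 + g_2(x) + g_3(x) + g_4(x),
\end{equation*}
where $g_j$ is homogeneous of degree $j$ and $g_2(v) \neq 0$ for general $v = (v_1,v_2,0)$. For such $v$, the conic $w^2 = g_2(v) + s g_3(v) + s^2 g_4(v)$ maps to $Y$ by $(x,z) = (sv, sw)$. Its two points with $s = 0$ are smooth points, lie on rational components, and map to $y$. They give the tangent vectors $(v, \pm \sqrt{g_2(v)})$. As $v$ varies, these span $T_yY = \{ x_3 = 0 \} \subset \bC^4$.
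\end{proof}

\subsection{Proof of Theorem~\ref{theorem-Y}}
\label{subsection-proof-Y}
Take $y$ as in Lemma~\ref{lemma-curves} and let $P = p(\cO_y)$. By \eqref{serre-Y} we may fix an isomorphism $\rS^2[-3] \cong [1]$. Applying $\rS$ to a natural transformation $\nu \colon \rS[-3] \to \id$ then gives a natural transformation $\mu \colon [1] \to \rS$, and $\nu_P \mapsto \mu_P$ is a linear embedding
\begin{equation*}
\rN(P) \hookrightarrow \Hom(P[1], \rS P) = \Ext^1(P,P)^{\vee}.
\end{equation*}
By Lemma~\ref{lemma-P}, $T_yY$ is a hyperplane in $\Ext^1(P,P)$. So by Lemma~\ref{lemma-curves} it suffices to show that $\mu_P$ annihilates the image of $df_0$ for every $f \colon \bP^1 \to Y$ with $f(0) = y$.

On $\bP^1$, the line $\Ext^1(\cO_0, \cO_0) = T_0\bP^1$ is spanned by $a[1] \circ b$, where $a \colon \cO_{\bP^1} \to \cO_0$ and $b \colon \cO_0 \to \cO_{\bP^1}[1]$ are nonzero. The composition in the other order lies in $\rH^1(\cO_{\bP^1}) = 0$. Apply $p \circ f_*$, and put $Q = p(f_*\cO_{\bP^1})$. Since $f_*$ acts on $\Ext^1(\cO_0,\cO_0)$ as $df_0$, we obtain morphisms $\alpha \colon Q \to P$ and $\beta \colon P \to Q[1]$ such that $\alpha[1] \circ \beta$ spans the image of $df_0$ and $\beta \circ \alpha = 0$. The Serre duality pairing is bifunctorial and $\mu$ is natural, so
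\begin{equation*}
\langle \mu_P, \alpha[1] \circ \beta \rangle
= \langle \mu_P \circ \alpha[1], \beta \rangle
= \langle \rS(\alpha) \circ \mu_Q, \beta \rangle
= \langle \mu_Q, \beta \circ \alpha \rangle = 0,
\end{equation*}
as required. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gushel--Mukai threefolds}
\label{section-X}

Fix a GM threefold $X$ and an object $G \in \Ku(X)$ satisfying \eqref{star}. We find the parity of its Chern classes in \S\ref{subsection-chern}, restrict it to a hyperplane section in \S\ref{subsection-hyperplane}, and deduce Theorem~\ref{theorem-X} in \S\ref{subsection-proof-X}.

\subsection{Chern classes}
\label{subsection-chern}

\begin{lemma}
\label{lemma-odd}
The integers $\rk G$ and $H \cdot c_2(G)$ are odd.
\end{lemma}

\begin{proof}
Put $\ell = H^2/10$, and write $\ch(G) = r + mH + e\ell + \cdots$ with $r, m \in \bZ$. We have $\td(X) = 1 + \frac12 H + \frac{17}{6}\ell + \pt$ and $\ch(\cE^\vee) = 2 + H + \ell - \frac13 \pt$. Riemann--Roch gives
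\begin{align*}
0 &= \chi(\cE, G) - 2\chi(\cO_X, G) = 3r + 6m + e, \\
2 &= -\chi(G,G) = 5m^2 - r^2 - re = (r+m)^2 + (r+2m)^2.
\end{align*}
Thus $r+m$ and $r+2m$ are odd, so $r$ is odd and $m$ is even. It follows that $H \cdot c_2(G) = 5m^2 - e = 5m^2 + 6m + 3r$ is odd.
\end{proof}

\subsection{Restriction to a hyperplane section}
\label{subsection-hyperplane}
By Serre duality we also have the decomposition
\begin{equation}
\label{sod}
\Db(X) = \langle \cE(-H), \cO_X(-H), \Ku(X) \rangle.
\end{equation}
Let $q \colon \Db(X) \to \Ku(X)$ be the right adjoint of the inclusion. The Serre functor of $\Ku(X)$ is given by $\rS F = q(F(-H))[3]$. Hence each section $x \in \rH^0(\cO_X(H))$ defines a natural transformation $\rS[-3] \to \id$, whose value on $F$ is obtained by applying $q$ to $x \colon F(-H) \to F$. Evaluating on $G$ gives a linear map, whose kernel we denote by
\begin{equation*}
L = \ker \big( \rH^0(\cO_X(H)) \to \rN(G) \big).
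\end{equation*}

In order to use the generic member of a pencil, we extend scalars to $k = \bC(t)$. This tensors all $\Ext$ groups with $k$ and is compatible with \eqref{sod}, hence with $q$. We keep the notation $G$, $\cE$, and $q$ on $X_k$. For the next two lemmas, fix a nonzero $x \in L \otimes k$ whose zero locus $i \colon D \hookrightarrow X_k$ is smooth and has a $k$-point.

\begin{lemma}
\label{lemma-Fn}
For every $n \geq 1$ there is an object $F_n \in \Db(D)$ with $q(i_*F_n) \cong G \oplus G[n]$.
\end{lemma}

\begin{proof}
The functor $R = q \circ i_*$ is right adjoint to $i^* \colon \Ku(X_k) \to \Db(D)$. Apply $q$ to the triangle $G(-H) \xrightarrow{x} G \to i_*i^*G$. Since $q(G(-H)) \cong G[-1]$ by \eqref{star}, and $x \in L \otimes k$, we get a triangle
\begin{equation*}
G[-1] \xrightarrow{\ 0\ } G \xrightarrow{\ \eta\ } R(i^*G) \longrightarrow G,
\end{equation*}
where $\eta$ is the unit of the adjunction. Thus $R(i^*G) \cong G^{\oplus 2}$, and the $k$-algebra
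\begin{equation*}
\Lambda = \End(i^*G) \cong \Hom(G, R(i^*G))
\end{equation*}
has dimension $2$. It acts on the total cohomology of the derived fiber of $i^*G$ at a $k$-point of $D$. This vector space has odd dimension, because $\rk G$ is odd. So $\Lambda$ is not a field, and contains a nonzero noninvertible element $h$.

The endomorphism $R(h)$ of $G^{\oplus 2}$ is a $2 \times 2$ matrix over $\End(G) = k$. It acts on $\Hom(G, G^{\oplus 2}) \cong \Lambda$ as multiplication by $h$, so it has rank $1$. Its cone is therefore $G \oplus G[1]$, and we take $F_1 = \Cone(h)$.

Given $F_n$, let $j \colon G[n] \to R(F_n)$ be the inclusion of the second summand, let $u \colon i^*G[n] \to F_n$ be its adjoint, and put $F_{n+1} = \Cone(u)$. The octahedral axiom for $j = R(u) \circ \eta[n]$ gives a triangle
\begin{equation*}
G[n] \to G \to R(F_{n+1}),
\end{equation*}
whose terms are the cones of $\eta[n]$, $j$, and $R(u)$. The first map lies in $\Ext^{-n}(G,G) = 0$, so $R(F_{n+1}) \cong G \oplus G[n+1]$.
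\end{proof}

\begin{lemma}
\label{lemma-class}
Let $U = X_k \setminus D$. Then $[G|_U] = a[\cE|_U] + b[\cO_U]$ in $\mathrm{K}_0(U)$ for some $a, b \in \bZ$.
\end{lemma}

\begin{proof}
First recall that $\Ext^j(\cE, \cO_X) = \rH^j(\cE^\vee)$ vanishes for $j \neq 0$. This is Kawamata--Viehweg vanishing for the tautological class $\xi$ on the bundle $\bP(\cE)$ of lines in $\cE$: the class $\xi$ is nef, $\xi^4 = H^3 - 2H \cdot c_2(\cE) = 2$, and $K_{\bP(\cE)} = -2\xi$.

Choose $N \geq 0$ such that the cohomology sheaves of $G$ lie in degrees $[-N,N]$, and let $n = 2N+2$. By Lemma~\ref{lemma-Fn} and \eqref{sod} there is a triangle
\begin{equation*}
M \to G \oplus G[n] \to i_*F_n
\qquad \text{with} \quad M \in \langle \cE(-H), \cO(-H) \rangle .
\end{equation*}
In particular $M|_U \cong (G \oplus G[n])|_U$. The object $M$ is the cone of a morphism from a sum of shifts of $\cE(-H)$ to a sum of shifts of $\cO(-H)$. By the vanishing above, this morphism has no components between different shifts. Hence $M$ is a finite direct sum of complexes
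\begin{equation*}
M_j = [\, \cE(-H)^{\oplus a_j} \to \cO(-H)^{\oplus b_j} \,] \qquad \text{in degrees } j-1 \text{ and } j .
\end{equation*}

Let $M' = \bigoplus_{j \geq -N} M_j$. In degrees $\geq -N$, the complexes $M'|_U$ and $G|_U$ have the same cohomology sheaves, since neither $G[n]$ nor the remaining $M_j$ contribute there. In degree $-N-1$ the cohomology of $M|_U$ vanishes, hence so does that of its summand $M'|_U$. In lower degrees $M'$ has no terms. Therefore $[G|_U] = [M'|_U]$, which has the stated form because $\cO(H)$ is trivial on $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-X}}
\label{subsection-proof-X}
Suppose that $\dim \rN(G) \leq 1$. Then $L$ contains all linear forms vanishing at some point $o \in \bP^7$. Two general such forms $x_0, x_1$ cut out a smooth curve $C \subset X$. Indeed, this is Bertini's theorem away from $o$, and if $o \in X$ then their differentials on $T_oX$ are independent. The curve $C$ is connected, being a complete intersection of ample divisors.

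Let $D \subset X_k$ be the zero locus of $x = x_0 + tx_1 \in L \otimes k$. It is the generic fiber of the morphism $\mathrm{Bl}_C X \to \bP^1$ given by the pencil, so it is smooth. It contains $C_k$, so it has a $k$-point. The group $\Pic(\mathrm{Bl}_C X)$ surjects onto $\Pic(D)$, and is generated by $H$ and the class of a fiber, because $\Pic(X) = \bZ H$ and $C$ is irreducible. Hence
\begin{equation*}
\Pic(D) = \bZ \cdot H|_D .
\end{equation*}

Now apply Lemma~\ref{lemma-class}. Since $c_1(\cE|_U) = 0$, it gives $c_2(G|_U) = a \, c_2(\cE|_U)$ in the Chow group $\CH_1(U)$. By the exact sequence
\begin{equation*}
\Pic(D) = \CH_1(D) \to \CH_1(X_k) \to \CH_1(U) \to 0
\end{equation*}
of \cite[Proposition~1.8]{Fulton}, we get $c_2(G) = a \, c_2(\cE) + c H^2$ in $\CH_1(X_k)$ for some $c \in \bZ$. Then $H \cdot c_2(G) = 4a + 10c$ is even, contradicting Lemma~\ref{lemma-odd}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

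\end{document}
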